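\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}

\newcommand{\cc}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\id}{\mathbb I}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}

\title{The Exact Order of the Optimal Stopping Time\\ for Certified Compressed Quantum Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, how many random Pauli measurements a sequential procedure needs in order to recover a $d\times d$ density matrix of unknown rank $k$ and to certify the result. For nuclear norm accuracy $\epsilon$, error probability $\delta$ and Gaussian noise of variance $\sigma^2$, the answer is
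\[
\frac{\sigma^2k\,(kd+\log(1/\delta))}{\epsilon^2}+kd\log\frac{d}{\delta\max(1,k\epsilon)} .
\]
A corresponding formula holds in Frobenius norm. The certificates are valid for every quantum state and require no information about $k$ or $\sigma$. We also construct a non-asymptotic confidence set that is honest over the whole state space and adapts to the rank in both norms.
\end{abstract}

\section{Introduction}

Suppose that a $d\times d$ density matrix $\theta$ is observed in the trace regression model
\begin{equation}\label{model}
Y_i=\tr(X^i\theta)+\varepsilon_i,\qquad i=1,2,\dots,
\end{equation}
where the $X^i$ are randomly drawn, rescaled Pauli observables and the errors have variance $\sigma^2$. If $\theta$ has small rank $k$, far fewer than $d^2$ measurements can suffice to recover it. An experimenter who does not know $k$ must decide from the data when to stop. A stopping rule which guarantees a prescribed accuracy is called a \emph{certificate}.

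Carpentier, Eisert, Gross and Nickl \cite[Theorem 1]{CEGN} constructed a certificate for Frobenius accuracy $\epsilon$. Given an upper bound on $\sigma$, its stopping time satisfies, with probability $1-\delta$,
\begin{equation}\label{old}
\hat n\le C(\delta)\,\frac{kd\,(\log d)^{\gamma}}{\epsilon^2}.
\end{equation}
The unspecified exponent comes mainly from the restricted isometry property (RIP), which Liu \cite{L11} proved for $n\gtrsim kd\log^6d$. In nuclear norm, \cite[Theorem 4]{CEGN} gives a confidence set with asymptotic coverage under an a priori bound on the rank.

Several related results are known. Without noise, $O(kd\log d)$ measurements recover a fixed state, and the logarithm cannot be removed in general \cite{G11}. With noise, the squared Frobenius error $\sigma^2kd/n$ is attainable once the RIP holds \cite{CP11,L11}, and minimax rates in Schatten norms were found up to logarithmic factors in \cite{KX15,X17}. The certificates of \cite{FGLE12} use further observables, chosen according to the estimate. The nuclear norm confidence balls of \cite{GKKT20} need no rank assumption, but they use all $d^2$ Pauli observables and their squared radius contains a factor $\log(d/\delta)$. Anytime-valid confidence sets are constructed in \cite{CBS26}. These results leave open the order of the best possible stopping time.

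Here we find that order jointly in $k,d,\sigma,\epsilon$ and $\delta$, for both norms. For example, if $\delta$ is fixed and $k\le\min(\sqrt d,\epsilon^{-2})$, the right side of (\ref{old}) can be replaced by a multiple of
\[
\frac{\sigma^2kd}{\epsilon^2}+kd\log d,
\]
and by nothing of smaller order. A single logarithm remains, and it does not multiply $\epsilon^{-2}$. The lower bound applies even to procedures that know $k$ and $\sigma$. Adaptation and certification together therefore cost only a constant factor.

The proof does not use the RIP. We threshold eigenvalues repeatedly, using fresh observations and halving the threshold in each round. A round needs about $kd\log d$ observations when many eigenvalues of $\theta$ lie near the threshold, but only about $kd$ otherwise. Each eigenvalue is near the threshold in a bounded number of rounds, so $\log d$ rounds cost $O(kd\log d)$ in total. The right allocation of observations to rounds depends on the unknown spectrum, and we find it by dynamic programming.

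\section{The observation model}

\subsection{Notation}

Let $d\ge2$, and let $\hh_d$ be the space of Hermitian $d\times d$ matrices with inner product $\langle M,M'\rangle=\tr(MM')$. The Frobenius, nuclear and operator norms are $\|\cdot\|_F$, $\|\cdot\|_{S_1}$ and $\|\cdot\|_{op}$. The state space is $\Theta_+=\{\theta\in\hh_d:\theta\succeq0,\ \tr\theta=1\}$, and $R^+(k)$ is the set of states of rank at most $k$. We allow $k>d$, padding lists of eigenvalues and singular values with zeros. Let $\Pi_kM$ be a point of $R^+(k)$ nearest to $M$ in Frobenius norm. All ties are broken by a fixed measurable rule.

For $M\in\hh_d$ with singular values $s_1\ge s_2\ge\dots$, put
\[
\|M\|_{(k)}=\Big(\sum_{j\le k}s_j^2\Big)^{1/2},\qquad |M|_q=\Big(\frac1d\sum_js_j^q\Big)^{1/q}.
\]
Then $\|M\|_{(k)}=\sup_{S\in\mathcal S_k}\langle M,S\rangle$, where $\mathcal S_k=\{S\in\hh_d:\operatorname{rank}S\le k,\ \|S\|_F\le1\}$. By H\"older's inequality,
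\begin{equation}\label{holder}
\|M\|_{(k)}\le e\sqrt k\,|M|_q\qquad\text{if }q\ge\max(2,\log(d/k)).
\end{equation}
The eigenvalues of $\theta$ are $\lambda_1\ge\lambda_2\ge\dots$. Its distance from rank $k$ is measured by
\[
\alpha_k=\|\theta-\Pi_k\theta\|_F,\qquad\beta_k=\sum_{j>k}\lambda_j .
\]

\subsection{Design and errors}

The design is that of \cite[Condition 1b)]{CEGN}.

\begin{condition}\label{design}
The $X^i$ are independent and uniform on $\{dE_1,\dots,dE_{d^2}\}$, where $(E_a)$ is an orthonormal basis of $\hh_d$ with $\|E_a\|_{op}\le K/\sqrt d$ for all $a$.
\end{condition}

Necessarily $K\ge1$. We have $\|X^i\|_{op}\le K\sqrt d$ and $\ee\langle X^i,M\rangle X^i=M$ for all $M\in\hh_d$. In the \emph{Pauli design}, $d$ is a power of two, the $\sqrt dE_a$ are the tensor products of the $2\times2$ identity and the three Pauli matrices, and $K=1$. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K$.

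\begin{condition}\label{noise}
The pairs $(X^i,\varepsilon_i)$ are i.i.d., and one of the following holds.
\begin{itemize}
\item[a)] $\ee(e^{u\varepsilon_i}\mid X^i)\le e^{u^2\sigma^2/2}$ for all real $u$, where $\sigma\ge0$ is known.
\item[b)] $\varepsilon_i\sim N(0,\sigma^2)$ is independent of $X^i$, and $\sigma\ge0$ is unknown.
\end{itemize}
\end{condition}

In the Bernoulli model of quantum tomography, $Y_i/\sqrt d$ is the average of $T$ outcomes $\pm1$ of a Pauli measurement. By Hoeffding's lemma, a) holds with $\sigma^2=d/T$ for every $T\ge1$.

\section{Main results}

\subsection{Optimal sequential sampling protocols}

A \emph{sequential procedure} consists of a stopping time $\hat n$ for the sequence $(X^i,Y_i)$ and an estimator $\hat\theta$ computed from the first $\hat n$ observations. For $1\le k\le d$, $0<\epsilon\le1$ and $0<\delta\le1/2$, define
\begin{align*}
n^*_{S_1}(k,\epsilon)&=\frac{\sigma^2k\,(kd+\log(1/\delta))}{\epsilon^2}+kd\log\frac{d}{\delta\,(1\vee k\epsilon)},\\
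n^*_F(k,\epsilon)&=\frac{\sigma^2(\kappa d+\log(1/\delta))}{\epsilon^2}+\kappa d\log\frac{d}{\delta\,(1\vee\kappa^{3/2}\epsilon)},\qquad\kappa=\min(k,\lfloor\epsilon^{-2}\rfloor).
\end{align*}
Thus $n^*_F(k,\epsilon)=n^*_{S_1}(\kappa,\sqrt\kappa\,\epsilon)$. The logarithms are at least $\log2$. Hence changing $k$ or $\epsilon$ by a bounded factor changes $n^*_{S_1}$ by a bounded factor.

\begin{theorem}\label{upper}
Assume Conditions \ref{design} and \ref{noise}, and let $0<\epsilon\le1$ and $0<\delta\le1/2$.
\begin{itemize}
\item[a)] There is a sequential procedure such that for every $\theta\in\Theta_+$, with probability at least $1-\delta$,
\[
\|\hat\theta-\theta\|_{S_1}\le\epsilon\quad\text{and}\quad\hat n\le C\min\{n^*_{S_1}(k,\epsilon):k\le d,\ \beta_k\le c\epsilon\}.
\]
\item[b)] There is a sequential procedure such that for every $\theta\in\Theta_+$, with probability at least $1-\delta$,
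\[
\|\hat\theta-\theta\|_F\le\epsilon\quad\text{and}\quad\hat n\le C\min\{n^*_F(k,\epsilon):k\le d,\ \beta_k\le c\sqrt k\,\epsilon\}.
\]
\end{itemize}
Both procedures stop almost surely and return a state.
\end{theorem}

One may always take $k=\operatorname{rank}\theta$ in these minima. The next theorem shows that the resulting bounds are sharp in every parameter.

\begin{theorem}\label{lower}
Consider the Pauli design with $N(0,\sigma^2)$ errors, $\sigma\ge0$. There are universal constants $c,\epsilon_0>0$ with the following property. Let $1\le k\le d$, $0<\epsilon\le\epsilon_0$, $0<\delta\le1/10$ and $\bullet\in\{S_1,F\}$. If a sequential procedure, which may depend on $k$ and $\sigma$, satisfies
\[
\inf_{\theta\in R^+(k)}\pp_\theta\big(\|\hat\theta-\theta\|_\bullet\le\epsilon,\ \hat n\le n\big)\ge1-\delta,
\]
then $n\ge c\,n^*_\bullet(k,\epsilon)$.
\end{theorem}

To illustrate Theorem \ref{upper}a), take the Bernoulli model with $\theta\in R^+(k)$ and fixed $\delta$. For any $T\le kd/(\epsilon^2\log d)$, the procedure uses $O(k^2d^2/\epsilon^2)$ copies of the state. At the upper end of this range it uses only $O(kd\log d)$ observables. The corresponding bounds in \cite{FGLE12} are $O(k^2d^2\epsilon^{-2}\log d)$ copies and $O(kd\log^6d)$ observables.

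\subsection{A Frobenius norm confidence ball based on iterated thresholding}\label{construction}

Fix a trial rank $k$ and integers $t,m$ such that
\begin{equation}\label{ktm}
k<2d\text{ is a power of two},\qquad t\ge\max(2,\log(d/k)),\qquad m\ge Akdt,
\end{equation}
where $A$ is a large integer depending on $K$. For a set $I$ of observations and a state $v$, put
\[
G_I(v)=\frac1{|I|}\sum_{i\in I}\big(Y_i-\langle X^i,v\rangle\big)X^i,\qquad\rho_I(v)=\|G_I(v)\|_{(k)}.
\]
The statistic $\rho_I(v)$ estimates $\err(v):=\|v-\theta\|_F$ up to constant factors and a noise term. Take five disjoint samples $\mathcal I_1,\dots,\mathcal I_5$ of size $m$, and write $\rho_p=\rho_{\mathcal I_p}$.

\medskip\noindent\emph{1. Pilot.} If $t\ge\log d$, let $\bar\theta$ minimise $\sum_{i\in\mathcal I_1}(Y_i-\langle X^i,v\rangle)^2$ over $v\in\Theta_+$, and set $v_0=\Pi_k\bar\theta$. If $t<\log d$, write $k=2^s$ and choose disjoint sets $I_1,\dots,I_s\subset\mathcal I_1$ with $|I_j|=\lfloor 2^{-(s-j)/2}m/4\rfloor$. Starting from a fixed $u_0\in R^+(1)$, put
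\[
u_j=\Pi_{2^j}\big(u_{j-1}+G_{I_j}(u_{j-1})\big),\qquad v_0=u_s .
\]

\noindent\emph{2. Thresholds.} Let $L_j=8\cdot2^{-j}\rho_2(v_0)$ and $\tau_j=L_j/\sqrt k$. The function
\[
f_\tau(x)=\max\{0,\min(x,2(x-\tau))\}
\]
is $2$-Lipschitz, vanishes for $x\le\tau$ and equals $x$ for $x\ge2\tau$. Applying it to eigenvalues, define the update
\[
\Phi_j(v,I)=\Pi_kf_{\tau_j}\big(v+G_I(v)\big).
\]

\noindent\emph{3. Allocation.} Form $70t$ disjoint blocks of size $\lfloor m/(70t)\rfloor$ in $\mathcal I_3$. Let $(p,p']$ denote the union of blocks $p+1,\dots,p'$. For $0\le i\le70t$ put $v_{0,i}=v_0$. Recursively for $0\le j<8t$, let $v_{j+1,i}$ minimise $\rho_4$ over
\begin{equation}\label{dp}
\{v_0\}\cup\big\{\Phi_j(v_{j,p},(p,p']):0\le p<p'\le i\big\}.
\end{equation}
Let $\hat\theta$ minimise $\rho_4$ over $\{v_{j,70t}:0\le j\le8t\}$.

\medskip\noindent\emph{4. Radius.} Under Condition \ref{noise}a) put $\hat\sigma=\sigma$. Under Condition \ref{noise}b) put
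$\hat\sigma^2=\frac4m\sum_{i\in\mathcal I_5}(Y_i-\langle X^i,\hat\theta\rangle)^2$. With the constant $C_0$ from Lemma \ref{conc} below, set
\begin{equation}\label{radius}
\hat r=4\rho_5(\hat\theta)+4C_0\hat\sigma\sqrt{(kd+t)/m}.
\end{equation}

\begin{theorem}\label{ball}
Assume Conditions \ref{design} and \ref{noise}, and (\ref{ktm}). For every $\theta\in\Theta_+$, with probability at least $1-Ce^{-t}$,
\[
\|\hat\theta-\theta\|_F\le\hat r\le C\phi,\qquad\text{where}\quad
\phi=\sigma\sqrt{\frac{kd+t}m}+\alpha_k+\frac{e^{-t}}{\sqrt k}\,1\{t<\log d\}.
\]
\end{theorem}

The projection $\Pi_k$ is computed by projecting the $k$ largest eigenvalues onto the simplex \cite{KBCK13}. The construction therefore needs at most one convex least squares fit and $O(t^3+\log k)$ eigendecompositions.

\subsection{A nuclear norm confidence set over the whole state space}

Intersecting these balls over the trial ranks gives a confidence set at a fixed sample size. We write $|\mathcal C|_{S_1}$ and $|\mathcal C|_F$ for the diameters of a set $\mathcal C$.

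\begin{theorem}\label{set}
Assume Conditions \ref{design} and \ref{noise}, and let $n\ge1$ and $0<\delta\le1/2$. There is a set $\mathcal C_n\subset\Theta_+$, computed from $n$ observations, such that for every $\theta\in\Theta_+$ the following holds with probability at least $1-\delta$. We have $\theta\in\mathcal C_n$, and for all $k\le d$ with $n\ge Ckd\log(d/(k\delta))$,
\[
|\mathcal C_n|_{S_1}+\sqrt k\,|\mathcal C_n|_F\le C\bigg(\sigma\sqrt{\frac{k(kd+\log(1/\delta))}n}+\beta_k+e^{-n/(Ckd)}\,1\{n<Ckd\log d\}\bigg).
\]
\end{theorem}

For the designs of Condition \ref{design}, this removes the a priori rank bound, the RIP and the asymptotics from \cite[Theorem 4]{CEGN}.

\subsection{Conclusions}

The optimal stopping time is the sum of the cost of averaging out the noise and the cost of drawing enough informative observables. The second cost is of order $kd\log d$ when $k\le\sqrt d$, and falls to order $d^2$ at full rank and fixed $\epsilon,\delta$. Our constants are large and have not been optimised. The lower bound concerns random design, and does not cover observables chosen adaptively by the experimenter.

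Several ingredients come from earlier work. Certification by sample splitting and doubling is the scheme of \cite{CEGN}; see also \cite{W09,MSW10} for sparse vectors. The use of positivity in Lemma \ref{geom}a) follows \cite{X17,GKKT20}. The least squares pilot is analysed by Gross's golfing scheme \cite{G11}, with unequal batches as in \cite{CP11b}. Decreasing thresholds appear, for example, in \cite{IK14,CK18}. The logarithm in the noise term is removed by the universality theorem of \cite{BvH24}, which \cite{LW24} used for the same purpose in matrix completion. In the lower bound, Step I is a packing argument like those in \cite{KX15,X17}, and Step II adapts the stabiliser example of \cite{G11}. The main new step is the allocation of observations according to the spectrum in the proof of Theorem \ref{ball}.

\section{Proofs}

\subsection{Auxiliary results}

The following two lemmas hold for every integer $1\le k<2d$. They are proved in the appendix.

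\begin{lemma}\label{geom}
Let $\theta\in\Theta_+$.
\begin{itemize}
\item[a)] If $v\in R^+(k)$ and $\Delta=\theta-v$, then $\|\Delta\|_{S_1}\le2\sqrt k\|\Delta\|_{(k)}$ and $\|\Delta\|_F\le2\|\Delta\|_{(k)}$.
\item[b)] We have $\sum_{j>k}\lambda_j^2\le\alpha_k^2\le2/k$ and $\beta_k\le2\sqrt k\alpha_k$. If $l\ge\min(2k,d)$, then $\alpha_l\le\sqrt{2/k}\,\beta_k$.
\item[c)] For every $M\in\hh_d$, $\|\Pi_kM-\theta\|_F\le3\|M-\theta\|_{(k)}+3\alpha_k$.
\end{itemize}
\end{lemma}

Let $U$ be the projection onto the span of $\min(k,d)$ leading eigenvectors of $\theta$. Put $\PP^\perp M=(\id-U)M(\id-U)$ and $\PP M=M-\PP^\perp M$. Matrices in the range of $\PP$ have rank at most $2k$, and
\begin{equation}\label{tangent}
\|\PP M\|_F\le\sqrt2\|UM\|_F\le\sqrt2\|M\|_{(k)}.
\end{equation}
For a set $I$ of $n$ observations define
\[
D_I(\Delta)=\frac1n\sum_{i\in I}\langle X^i,\Delta\rangle X^i-\Delta,\qquad
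N_I=\frac1n\sum_{i\in I}\varepsilon_iX^i,\qquad
\|\Delta\|_I^2=\frac1n\sum_{i\in I}\langle X^i,\Delta\rangle^2 .
\]
Then $v+G_I(v)=\theta+D_I(\theta-v)+N_I$.

\begin{lemma}\label{conc}
There is $C_0=C_0(K)\ge1$ with the following property. Let $x\ge1$, $q\ge2$ and $|I|=n\ge kdx$. Let $\Delta\in\hh_d$ be fixed, with $\|\Delta\|_{S_1}\le2\sqrt k\|\Delta\|_F$. Then each of the following holds with probability at least $1-e^{-x}$:
\begin{itemize}
\item[a)] $|D_I(\Delta)|_q\le C_0\|\Delta\|_F\sqrt{d(q+x)/n}$;
\item[b)] $\|\PP D_I(\Delta)\|_F\le C_0\|\Delta\|_F\sqrt{kdx/n}$;
\item[c)] $\|\Delta\|_I\le C_0\|\Delta\|_F$;
\item[d)] $\|N_I\|_{(k)}\le C_0\sigma\sqrt{(kd+x)/n}$.
\end{itemize}
\end{lemma}

The hypothesis on $\Delta$ holds in the range of $\PP$, and for $\Delta=\theta-v$ with $v\in R^+(k)$. We record three facts for later use.

\emph{Validation.} Let $x\ge\max(2,\log(d/k))$ and $|I|\ge A_0kdx$, with $A_0$ a large constant, and fix $v\in R^+(k)$. By (\ref{holder}) and Lemma \ref{conc}a) with $q=x$, we have $\|D_I(\theta-v)\|_{(k)}\le\err(v)/4$ with probability at least $1-e^{-x}$. On this event Lemma \ref{geom}a) gives
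\begin{equation}\label{valid}
\err(v)\le4\rho_I(v)+4\|N_I\|_{(k)},\qquad\rho_I(v)\le2\err(v)+\|N_I\|_{(k)}.
\end{equation}
We always take $A\ge80A_0$.

\emph{Blocks.} Assume (\ref{ktm}), and put
\[
\nu=\sigma\sqrt{(kd+t)/m},\qquad\zeta=10^{-5}/K,\qquad C_1=24C_0 .
\]
Let $I$ consist of $a\le t$ blocks of size $\lfloor m/(70t)\rfloor\ge m/(140t)$. Apply Lemma \ref{conc} with $q=t$ and $x=2a+2\le4a$. If $A$ is large, then with probability at least $1-e^{-2a}$,
\begin{equation}\label{block}
\|\PP D_I(\Delta)\|_F\le\zeta\|\Delta\|_F,\qquad
\sqrt k\,|D_I(\Delta)|_t\le\zeta\sqrt{t/a}\,\|\Delta\|_F,\qquad
\|N_I\|_{(k)}\le C_1\nu\sqrt{t/a}.
\end{equation}

\emph{Variance.} Under Condition \ref{noise}b) with $\sigma>0$, given $\hat\theta$ and the design, $m\hat\sigma^2/(4\sigma^2)$ is a non-central $\chi^2_m$ variable. It stochastically dominates a central one. So in all cases
\begin{equation}\label{var}
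\pp_\theta(\hat\sigma<\sigma)\le\pp(\chi^2_m<m/4)\le e^{-m/4}.
\end{equation}

\subsection{Proof of Theorem \ref{upper}}

We use Theorem \ref{ball}, which is proved in Subsection \ref{ballproof}. Let $l$ range over the powers of two below $2d$. Put $r_l=\epsilon/(2\sqrt l)$ for part a), and $r_l=\epsilon$ for part b). With a large constant $B$, define
\[
\eta_l=\min(1,\sqrt l\,r_l),\qquad
t_l=\Big\lceil\log\frac{Bd}{\delta(1\vee l\eta_l)}\Big\rceil,\qquad
m_{l,i}=2^iAldt_l\quad(i\ge0).
\]
Then $e^{-t_l}\le\delta l/(Bd)$. Hence $(l,t_l,m_{l,i})$ satisfies (\ref{ktm}), and $\sum_le^{-t_l}\le4\delta/B$.

\emph{Run $(l,i)$} applies the construction of Subsection \ref{construction}, with these parameters, to observations $5m_{l,i}+1,\dots,10m_{l,i}$. Perform the runs in order of increasing $m_{l,i}$. Stop at the first run with $\hat r\le r_l/2$, and return its estimator.

\medskip\noindent\textbf{STEP I: Accuracy.} Fix $l$, and let $i_0$ be the least $i$ with
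\[
4C_0\sigma\sqrt{(ld+t_l)/m_{l,i}}\le r_l/2 .
\]
In run $(l,i)$, the fifth sample is independent of $\hat\theta$. Apply (\ref{valid}) to it with $x=2^it_l$, and apply (\ref{var}). For $i\ge i_0$ also apply Lemma \ref{conc}d) with $x=2^{i-i_0}t_l$, which gives $4\|N_{\mathcal I_5}\|_{(l)}\le r_l/2$. The total failure probability over all $i$ is at most $3\sum_{i\ge0}e^{-2^it_l}\le6e^{-t_l}$.

Outside this event $\hat\sigma\ge\sigma$ in every run $(l,i)$. By (\ref{radius}), such a run can stop the procedure only if $i\ge i_0$. In that case
\[
\err(\hat\theta)\le4\rho_5(\hat\theta)+4\|N_{\mathcal I_5}\|_{(l)}\le\hat r+r_l/2\le r_l .
\]
In part a), Lemma \ref{geom}a) then gives $\|\hat\theta-\theta\|_{S_1}\le\epsilon$. Summing over $l$, an inaccurate answer has probability at most $24\delta/B\le\delta/2$.

\medskip\noindent\textbf{STEP II: Stopping time.} By Theorem \ref{ball} there is $c_1>0$ such that, for large $B$, a run with $\phi\le3c_1r_l$ meets the stopping criterion with probability at least $1-\delta/2$.

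If $t_l<\log d$, then $l\eta_l>1$, so $e^{-t_l}\le l\eta_l/(Bd)\le2\sqrt l\,r_l/B$. The third term of $\phi$ is therefore at most $c_1r_l$ for large $B$. Suppose that $\alpha_l\le c_1r_l$, and take the least $i$ for which the first term of $\phi$ is at most $c_1r_l$. With probability at least $1-\delta/2$,
\begin{equation}\label{time}
\hat n\le10m_{l,i}\lesssim ldt_l+\frac{\sigma^2(ld+\log(1/\delta))}{r_l^2},
\end{equation}
where we used $t_l\lesssim d+\log(1/\delta)$. It remains to choose $l$. Let $k$ attain the minimum in the theorem.

In part a), let $l$ be the least power of two with $l\ge\min(2k,d)$. Then $k\le l<4k$, and Lemma \ref{geom}b) gives $\alpha_l\le c_1r_l$ if $c$ is small. Since $\eta_l=\epsilon/2$, the right side of (\ref{time}) is $O(n^*_{S_1}(k,\epsilon))$.

In part b), make the same choice if $\kappa=k$. Otherwise let $l$ be the least power of two with $l\ge\min(2/(c_1\epsilon)^2,d)$, where we may assume $c_1\le1$. In both cases $\alpha_l\le c_1\epsilon$ by Lemma \ref{geom}b). Also $\kappa\le l\lesssim\kappa$ and $\eta_l\ge\sqrt\kappa\,\epsilon$. So the right side of (\ref{time}) is $O(n^*_F(k,\epsilon))$.

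Finally, for the value $l\in[d,2d)$ we have $\alpha_l=0$. The runs $(l,i)$, $i\ge0$, use disjoint observations, and all but finitely many meet the criterion with probability at least $1/2$. Hence $\hat n<\infty$ almost surely. \qed

\subsection{Proof of Theorem \ref{lower}}

Truncating the procedure at time $n$, which we may take to be an integer, gives an estimator from $n$ observations with failure probability at most $\delta$ on $R^+(k)$. We first treat the nuclear norm, for $\epsilon$ below a small universal constant $\epsilon_1$. After decreasing $k$ by a factor of at most two, we may assume that $k$ is a power of two and $k\le d/2$.

\medskip\noindent\textbf{STEP I: The noise term.} Let $\sigma>0$ and $p=d-k\ge k$. At least half of the matrices $V\in\{\pm p^{-1/2}\}^{p\times k}$ have $\|V\|_{op}\le C$. Among these choose a maximal family with pairwise Hamming distances at least $pk/4$, starting from a pair $\pm V$. By Hoeffding's inequality its size satisfies $M\ge\max(2,e^{pk/8}/2)$, so $\log M\gtrsim kd$. Distinct members satisfy
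\[
\|V-V'\|_{S_1}\ge\|V-V'\|_F^2/\|V-V'\|_{op}\gtrsim k .
\]
For $0<h\le1$ put
\[
\theta_V=\frac1{k(1+h^2)}\begin{pmatrix}\id_k&hV^T\\hV&h^2VV^T\end{pmatrix}\in R^+(k).
\]
The off-diagonal block shows that $\|\theta_V-\theta_{V'}\|_{S_1}\gtrsim h$. Also $\|\theta_V-\theta_{V'}\|_F^2\lesssim h^2/k$. Take $h$ to be a large multiple of $\epsilon$, so that the events $\mathcal A_V=\{\|\hat\theta-\theta_V\|_{S_1}\le\epsilon\}$ are disjoint.

Fix $V$. Some $V'\ne V$ has $\pp_{\theta_V}(\mathcal A_{V'})\le\delta/(M-1)$, while $\pp_{\theta_{V'}}(\mathcal A_{V'})\ge1-\delta$. Data processing for the Kullback--Leibler divergence gives
\[
\frac{n\|\theta_V-\theta_{V'}\|_F^2}{2\sigma^2}\ge(1-\delta)\log\frac{M-1}\delta-\log2\gtrsim kd+\log(1/\delta).
\]
Thus $n$ is at least a constant multiple of the first term of $n^*_{S_1}(k,\epsilon)$.

\medskip
In the next two steps we reveal the noiseless values $\langle X^i,\theta\rangle$, from which the observations can be simulated. Write $\cc^d=\cc^{d/k}\otimes\cc^k$, and put
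\[
\pi=(1-1/(kd))^n\ge4^{-n/(kd)} .
\]

\noindent\textbf{STEP II: Locating the support.} Let $s=\log_2(d/k)\ge1$. For $z$ uniform on $\{0,1\}^s$ put $\theta_z=e_ze_z^*\otimes\id_k/k$, where $(e_z)$ is the standard basis. These states have mutual nuclear distance $2$.

A Pauli observable has non-zero mean in $\theta_z$ only if its first factor is diagonal and its second factor is the identity. Such an observable reveals one parity of $z$. The number $Z$ of such draws is binomial with parameters $n$ and $1/(kd)$. If $Z<s$, then $z$ is conditionally uniform on at least two points, and the estimator fails with conditional probability at least $1/2$. So $\pp(Z<s)\le2\delta$. This implies $\pi\le2\delta$ and, by Markov's inequality, $n/(kd)\ge s/2$. Hence
\begin{equation}\label{support}
n\gtrsim kd\log\frac d{k\delta}.
\end{equation}

\noindent\textbf{STEP III: Unobserved coefficients.} We claim that $\pi\lesssim\max(\epsilon,1/k)$. We may assume $\pi\ge32/k^2$, so in particular $k\ge2$. Let $Q_1,\dots,Q_{k^2-1}$ be the non-identity Pauli tensor products on $\cc^k$. For independent random signs $\omega_a$, put $H_\omega=\sum_a\omega_aQ_a$.

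Every unit vector $\psi$ satisfies $\sum_a(\psi^*Q_a\psi)^2\le k$. Hoeffding's inequality and a net of the unit sphere therefore give a universal $C_2$ such that $\|H_\omega\|_{op}\le C_2k$ with probability at least $9/10$. Call such $\omega$ good. For good $\omega$ the matrix
\[
\theta_\omega=e_0e_0^*\otimes\frac1k\Big(\id_k+\frac{H_\omega}{C_2k}\Big)
\]
belongs to $R^+(k)$.

The sign $\omega_a$ affects an observation only if the first factor of the observable is diagonal and the second is $Q_a$. This has probability $1/(kd)$. Let $\mathcal U$ be the set of $a$ for which it never happens. The events $\{a\in\mathcal U\}$ have probability $\pi$ and are pairwise negatively correlated. Since $\ee|\mathcal U|\ge24$, Chebyshev's inequality gives $|\mathcal U|\ge k^2\pi/4$ with probability at least $5/6$.

Obtain $\omega'$ from $\omega$ by reversing the signs in $\mathcal U$. Then $(\omega',\text{data})$ has the same law as $(\omega,\text{data})$. With probability at least $5/6-1/5-2\delta>0$, the set $\mathcal U$ is as large as stated, both sign vectors are good, and $\hat\theta$ is within $\epsilon$ of both $\theta_\omega$ and $\theta_{\omega'}$. On that event
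\[
2\epsilon\ge\|\theta_\omega-\theta_{\omega'}\|_{S_1}
\ge\frac1{C_2k^2}\,\frac{\|H_\omega-H_{\omega'}\|_F^2}{\|H_\omega-H_{\omega'}\|_{op}}
\ge\frac{4k|\mathcal U|}{2C_2^2k^3}\ge\frac{\pi}{2C_2^2}.
\]
This proves the claim, and so $n/(kd)\ge c\log\min(k,1/\epsilon)-C$. By (\ref{support}) the additive constant can be absorbed. We obtain
\[
n\gtrsim kd\Big(\log\frac d{k\delta}+\log\min(k,1/\epsilon)\Big)=kd\log\frac d{\delta(1\vee k\epsilon)} .
\]

\noindent\textbf{STEP IV: The Frobenius norm.} Let $k\le d$ be arbitrary, let $\epsilon\le\epsilon_0:=\epsilon_1/6$, and put $j=\min(k,\lfloor(\epsilon_0/\epsilon)^2\rfloor)\asymp\kappa$. If $\theta\in R^+(j)$ and $\|\hat\theta-\theta\|_F\le\epsilon$, Lemma \ref{geom} gives $\|\Pi_j\hat\theta-\theta\|_{S_1}\le6\sqrt j\,\epsilon\le\epsilon_1$. Hence
\[
n\gtrsim n^*_{S_1}(j,6\sqrt j\,\epsilon)\asymp n^*_F(k,\epsilon).
\]
\qed

\subsection{Proof of Theorem \ref{ball}}\label{ballproof}

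A short batch satisfies (\ref{block}) only with constant probability. The next lemma bounds the cost of discarding the batches that fail.

\begin{lemma}\label{retry}
Suppose that $70t$ blocks are read in order, to complete a finite list of tasks in turn. An attempt at task $j$ consumes the next $a_j\ge1$ blocks. Given the past, it fails with probability at most $e^{-2a_j}$, and it is repeated until it succeeds. If the $a_j$ are non-random and $\sum_ja_j\le33t$, then all tasks are completed with probability at least $1-e^{-t}$.
\end{lemma}

\begin{proof}
Count an attempt that would overrun the last block as a success of full length. Let $g_j$ be the number of attempts at task $j$. Given the earlier tasks,
\[
\ee e^{a_jg_j}\le\sum_{g\ge1}e^{a_jg}e^{-2a_j(g-1)}=\frac{e^{a_j}}{1-e^{-a_j}}\le e^{2a_j}.
\]
Hence $\pp(\sum_ja_jg_j>67t)\le e^{-t}$. On the complementary event there is no overrun.
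\end{proof}

\noindent\textbf{STEP I: The pilot.} We show that with probability at least $1-4e^{-t}$,
\begin{equation}\label{pilot}
\err(v_0)\lesssim e^{5t}\phi .
\end{equation}

\emph{The case $t<\log d$.} In round $j$ apply Lemma \ref{conc}a) and d), conditionally on $u_{j-1}$, with rank $2^j$ and $q=x=t+s-j$. Note that $q\ge\log(d/2^j)$ and $|I_j|\ge cA2^jdx$. For large $A$, inequality (\ref{holder}) and Lemma \ref{geom}b), c) give
\[
\err(u_j)\le\tfrac14\err(u_{j-1})+C2^{s-j}\nu+C2^{-j/2},\qquad1\le j\le s,
\]
with probability at least $1-2\sum_je^{-(t+s-j)}\ge1-4e^{-t}$. Iterating from $\err(u_0)\le2$, we obtain $\err(v_0)\lesssim\nu+k^{-1/2}\lesssim e^t\phi$.

\emph{The case $t\ge\log d$.} For the analysis only, divide $\mathcal I_1$ into $70t$ blocks as before. Put $Q_0=U$. For $0\le j<t$, task $j$ is to find a batch $I_j$ of $a_j=\lceil2^{-j}t\rceil$ blocks on which (\ref{block}) holds with $\Delta=Q_j$. We then put $Q_{j+1}=-\PP D_{I_j}(Q_j)$. Since $\sum_ja_j\le3t$, Lemma \ref{retry} applies. On its event $\|Q_j\|_F\le\zeta^j\sqrt{\min(k,d)}$, and we define
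\[
W=\sum_{j<t}\frac1{|I_j|}\sum_{i\in I_j}\langle X^i,Q_j\rangle X^i=\sum_{j<t}\big(Q_j+D_{I_j}(Q_j)\big).
\]
Telescoping gives $\PP W=U-Q_t$. As $t\ge\log d$, we have $\|\cdot\|_{op}\le e|\cdot|_t$, and
\[
\|Q_t\|_F\le\frac1{8K\sqrt d},\qquad\|\PP^\perp W\|_{op}\le e\zeta\sum_{j\ge0}2^{j/2}\zeta^j\le\frac12 .
\]
Moreover $|\langle X^i,Q_j\rangle|\le d\|Q_j\|_F$ and $m/|I_j|\le140\cdot2^j$. By Cauchy--Schwarz,
\[
|\langle W,H\rangle|\le Cd^{3/2}\|H\|_{\mathcal I_1}\qquad\text{for all }H\in\hh_d .
\]

On the range of $\PP$, which has dimension at most $d^2$, the positive operators $\PP X^i\otimes\PP X^i$ have mean equal to the identity and norm at most $2K^2kd$. By the matrix Chernoff inequality \cite[Theorem 1.1]{T12}, their average over $\mathcal I_1$ has an eigenvalue below $1/4$ with probability at most $d^2e^{-m/(8K^2kd)}\le e^{-t}$. So we may assume that $\|\PP H\|_F\le2\|\PP H\|_{\mathcal I_1}$ for all $H$. By Lemma \ref{conc}d) we may also assume $\|N_{\mathcal I_1}\|_{(k)}\le C_0\nu$.

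Now let $H=\bar\theta-\theta$, $h=\|H\|_{\mathcal I_1}$ and $y=\|\PP^\perp H\|_{S_1}$. Since $\|\PP^\perp H\|_{\mathcal I_1}\le K\sqrt d\,y$,
\begin{equation}\label{PH}
\|\PP H\|_F\le2h+2K\sqrt d\,y .
\end{equation}
We have $\PP^\perp\bar\theta\succeq0$, $\tr H=0$ and $U=W-\PP^\perp W+Q_t$. Therefore
\[
y\le\tr\PP^\perp H+2\beta_k=-\langle U,H\rangle+2\beta_k
\le Cd^{3/2}h+\frac y2+\frac{\|\PP H\|_F}{8K\sqrt d}+2\beta_k .
\]
Inserting (\ref{PH}) gives $y\lesssim d^{3/2}h+\beta_k$. By (\ref{PH}) again and Lemma \ref{geom}b), $\|H\|_F\lesssim d^2h+d\alpha_k$. The least squares property gives
\[
h^2\le2\langle N_{\mathcal I_1},H\rangle\le2C_0\sqrt d\,\nu\|H\|_F .
\]
Hence $\|H\|_F\lesssim d^{9/2}\nu+d\alpha_k$. Now (\ref{pilot}) follows from Lemma \ref{geom}c) and $d\le e^t$.

\medskip\noindent\textbf{STEP II: Simultaneous validation.} Let $\mathcal L$ consist of $v_0$ and all matrices obtained from $v_0$ by successive updates $\Phi_{j_0},\Phi_{j_0+1},\dots$, with $j_0<8t$, along disjoint increasing intervals of blocks of $\mathcal I_3$. This list contains every matrix in (\ref{dp}), and it does not depend on $\mathcal I_4$. Each block is unused, begins an interval or continues one. So $|\mathcal L|\le8t\,3^{70t}\le e^{79t}$.

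Apply (\ref{valid}) with $x=80t$ and a union bound, and Lemma \ref{conc}d) with $x=t$. With probability at least $1-2e^{-t}$,
\begin{equation}\label{list}
\err(v)\le4\rho_4(v)+4C_0\nu,\qquad\rho_4(v)\le2\err(v)+C_0\nu\qquad\text{for all }v\in\mathcal L .
\end{equation}
With probability at least $1-2e^{-t}$ the same inequalities hold for $\rho_2$ and $v=v_0$. We condition on first and second samples for which this is the case and (\ref{pilot}) holds.

Our aim is to show that $\rho_4(\hat\theta)\lesssim\phi$. If $\err(v_0)\le2C_1\phi$, this follows from (\ref{list}) and $\rho_4(\hat\theta)\le\rho_4(v_0)$. Otherwise the inequalities for $\rho_2$ give
\[
2C_1\phi<\err(v_0)\le L_0\le24\err(v_0).
\]
Let $J$ be the largest integer in $[0,8t]$ with $L_J\ge2C_1\phi$. Then
\begin{equation}\label{LJ}
L_J\lesssim\phi .
\end{equation}
This follows from maximality if $J<8t$, and from (\ref{pilot}) and $2^8>e^5$ if $J=8t$.

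\medskip\noindent\textbf{STEP III: An allocation adapted to the spectrum.} The quantity
\[
h_j=\frac1k\sum_{i\le k}\Big(\frac{\lambda_i}{2\tau_j}\Big)^2\,1\{\lambda_i<2\tau_j\}\in[0,1]
\]
measures how much of the spectrum lies near the $j$-th threshold. Each eigenvalue contributes a geometric series with ratio $4$ and terms below $1$. Hence $\sum_jh_j\le4/3$. Define
\[
w_0=1,\qquad w_j=\max\{w_{j-1}/2,\ h_j,\ 2^{j-J},\ 1/t\}\quad(1\le j\le J).
\]
Then $w_j\le1$ and $\sum_jw_j\le1+\frac12\sum_jw_j+\frac43+2+8$, so $\sum_jw_j\le25$. Put $a_j=\lceil tw_j\rceil\le t$ and $z_j=\sqrt{w_j}\,L_j$. Then $\sum_{j<J}a_j\le33t$, and
\begin{equation}\label{zj}
z_j\le2\sqrt2\,z_{j+1}\quad(j<J),\qquad2C_1\phi\le L_J\le w_jL_j\le z_j\le L_j\quad(j\le J).
\end{equation}

Consider tasks $j=0,\dots,J-1$ on the blocks of $\mathcal I_3$. An attempt at task $j$ that starts after block $p$ succeeds if (\ref{block}) holds for $I=(p,p+a_j]$ and $\Delta=\theta-v_{j,p}$. Given the other samples, $v_{j,p}$ depends only on the first $p$ blocks. By Lemma \ref{retry}, all tasks are completed with probability at least $1-e^{-t}$. We now argue deterministically on the intersection of this event with (\ref{list}).

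\emph{Claim: if tasks $0,\dots,j-1$ are completed within the first $p$ blocks, then $\rho_4(v_{j,p})\le200z_j$.}

For $j=0$ we have $\rho_4(v_0)\le2L_0+C_0\nu\le3z_0$. Assume the claim for some $j<J$. Let $I=(p,p+a_j]$ be the successful attempt at task $j$. Write $v=v_{j,p}$, $D=D_I(\theta-v)$ and $N=N_I$. By (\ref{list}) and (\ref{zj}), $\err(v)\le1000z_j$. Since $t/a_j\le1/w_j$, the bounds (\ref{block}) and (\ref{zj}) yield
\[
\|\PP D\|_F\le z_j/100,\qquad|D|_t\le\tau_j/100,\qquad\|N\|_{(k)}\le z_j/2 .
\]

Let $D'$ be the spectral part of $D$ with eigenvalues of modulus greater than $\tau_j/2$. Since $d/k\le e^t$,
\[
\|D'\|_F^2\le(\tau_j/2)^{2-t}\,d\,|D|_t^t\le\frac dk\,50^{-t}L_j^2\le\frac{L_j^2}t\le z_j^2 .
\]
Let $N'$ be the spectral part of $N$ belonging to $k$ eigenvalues of largest modulus. Then $\|N'\|_F\le z_j/2$ and $\|N-N'\|_{op}\le\|N\|_{(k)}/\sqrt k\le\tau_j/2$. Put $Z=D+N$ and $Z'=D'+N'$. Using also (\ref{tangent}),
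\[
\|Z-Z'\|_{op}\le\tau_j,\qquad\|Z'\|_F\le\tfrac32z_j,\qquad\|\PP Z\|_F\le z_j .
\]

Write $f=f_{\tau_j}$. The matrix $M=U\theta U+\PP^\perp(Z-Z')$ is block diagonal, and $f$ vanishes on the spectrum of its second block. So $f(M)=f(U\theta U)$. Since $\|\PP^\perp\theta\|_F\le\alpha_k\le z_j$,
\[
\|f(M)-\theta\|_F\le2\sqrt{h_j}\,L_j+\alpha_k\le3z_j .
\]
A $2$-Lipschitz function is also $2$-Lipschitz on $\hh_d$ in Frobenius norm. Indeed, if $M,M'$ have eigenpairs $(\mu_a,\psi_a)$ and $(\mu'_b,\psi'_b)$, then
$\|f(M)-f(M')\|_F^2=\sum_{a,b}(f(\mu_a)-f(\mu'_b))^2|\psi_a^*\psi'_b|^2$. Hence
\[
\|f(\theta+Z)-f(M)\|_F\le2\|\PP^\perp\theta+\PP Z+\PP^\perp Z'\|_F\le7z_j .
\]
As $v+G_I(v)=\theta+Z$, Lemma \ref{geom}c) gives $\err(\Phi_j(v,I))\le33z_j$. By (\ref{list}) and (\ref{zj}),
\[
\rho_4(\Phi_j(v,I))\le67z_j\le200z_{j+1}.
\]
This matrix belongs to the set (\ref{dp}) for every $i\ge p+a_j$. This proves the claim for $j+1$.

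The claim for $j=J$ and (\ref{LJ}) give $\rho_4(\hat\theta)\le\rho_4(v_{J,70t})\lesssim\phi$. By (\ref{list}), $\err(\hat\theta)\lesssim\phi$.

\medskip\noindent\textbf{STEP IV: The radius.} The fifth sample is independent of $\hat\theta$. Apply (\ref{valid}) and Lemma \ref{conc}d) with $x=t$, together with (\ref{var}). With probability at least $1-3e^{-t}$,
\[
\err(\hat\theta)\le\hat r,\qquad\rho_5(\hat\theta)\le2\err(\hat\theta)+C_0\nu .
\]
Under Condition \ref{noise}b), Lemma \ref{conc}c) and the upper tail bound for $\chi^2_m$ give, with probability at least $1-2e^{-t}$,
\[
\hat\sigma\le2\|\theta-\hat\theta\|_{\mathcal I_5}+2\Big(\frac1m\sum_{i\in\mathcal I_5}\varepsilon_i^2\Big)^{1/2}\lesssim\err(\hat\theta)+\sigma .
\]
Since $kd+t\le m$, we conclude that $\hat r\lesssim\err(\hat\theta)+\nu\lesssim\phi$. \qed

\subsection{Proof of Theorem \ref{set}}

Let $m=\lfloor n/5\rfloor$ and let $B$ be a large constant. For each power of two $l<2d$ put
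\[
t_l=\min\big(\lfloor m/(Ald)\rfloor,\ \lceil\log(Bd/\delta)\rceil\big).
\]
Call $l$ admissible if $t_l\ge\log(Bd/(l\delta))$. For admissible $l$, let $(\hat\theta_l,\hat r_l)$ be given by Theorem \ref{ball} with parameters $(l,t_l,m)$. Define
\[
\mathcal C_n=\{v\in\Theta_+:\|v-\hat\theta_l\|_F\le\hat r_l\text{ for all admissible }l\}.
\]
The sum of $e^{-t_l}$ over admissible $l$ is at most $4\delta/B$. So the conclusion of Theorem \ref{ball} holds for all of them with probability at least $1-\delta$. In particular $\theta\in\mathcal C_n$.

Given $k$, let $l$ be the least power of two with $l\ge\min(2k,d)$. The hypothesis on $n$ makes $l$ admissible. Lemma \ref{geom}a), applied to $\hat\theta_l$ and each element of $\mathcal C_n$, gives $|\mathcal C_n|_{S_1}\le4\sqrt l\,\hat r_l$. Also $|\mathcal C_n|_F\le2\hat r_l$. We have $\alpha_l\le\sqrt{2/k}\,\beta_k$ and $t_l\lesssim d+\log(1/\delta)$. If $t_l<\log d$, then $t_l=\lfloor m/(Ald)\rfloor\asymp n/(kd)$. Substituting these bounds into $\hat r_l\le C\phi$ completes the proof. \qed

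\section{Appendix}

\subsection{Proof of Lemma \ref{geom}}

\textbf{a)} The matrix $\Delta\succeq-v$ has trace zero and at most $k$ negative eigenvalues. Its nuclear norm is twice the sum of their moduli, which is at most $2\sqrt k\|\Delta\|_{(k)}$. Its $k$-th singular value satisfies $s_k\le\|\Delta\|_{(k)}/\sqrt k$. So
\[
\|\Delta\|_F^2\le\|\Delta\|_{(k)}^2+s_k\|\Delta\|_{S_1}\le3\|\Delta\|_{(k)}^2 .
\]

\noindent\textbf{b)} Spectral truncation is a best rank $k$ approximation in both the Frobenius and the nuclear norm. This gives $\sum_{j>k}\lambda_j^2\le\alpha_k^2$ and, by a), $\beta_k\le2\sqrt k\alpha_k$. For $l\ge d$ we have $\alpha_l=0$. For $l<d$, spread the mass $\beta_l$ equally over the first $l$ eigenvalues. This shows $\alpha_l^2\le\lambda_{l+1}\beta_l+\beta_l^2/l$. The remaining claims follow from $\lambda_{l+1}\le1/l$ and, for $l\ge2k$, from $\lambda_{l+1}\le\beta_k/k$.

\smallskip\noindent\textbf{c)} Let $w=\Pi_kM$ and $v=\Pi_k\theta$. From $\|w-M\|_F\le\|v-M\|_F$ we get $\|w-v\|_F^2\le2\langle M-v,w-v\rangle$. Since $w-v$ has rank at most $2k$,
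\[
\|w-v\|_F\le2\|M-v\|_{(2k)}\le2\sqrt2\|M-\theta\|_{(k)}+2\alpha_k .
\]
The triangle inequality finishes the proof. \qed

\subsection{Proof of Lemma \ref{conc}}

Normalise $\|\Delta\|_F=1$ and put $y_i=\langle X^i,\Delta\rangle$. Then $\ee y_i^2=1$ and $|y_i|\le2K\sqrt{kd}$.

\smallskip\noindent\textbf{a), b)} Let $\xi_i$ be i.i.d.\ centred vectors in a finite-dimensional normed space, with $\|\xi_i\|\le b$. Talagrand's inequality \cite[Theorem 12.5]{BLM13} implies that, with probability at least $1-e^{-x}$,
\begin{equation}\label{tal}
\Big\|\sum_i\xi_i\Big\|\lesssim\ee\Big\|\sum_i\xi_i\Big\|+\sqrt{nx\,\ee\|\xi_1\|^2}+bx .
\end{equation}
For $\xi_i=y_iX^i-\Delta$ and the norm $|\cdot|_q$, we have $\ee|\xi_i|_q^2\lesssim d$ and $b\lesssim d\sqrt k$. For fixed $M_i\in\hh_d$ and random signs $\omega_i$, the non-commutative Khintchine inequality \cite[Section 9.8]{P03} gives
\[
\ee\Big|\sum_i\omega_iM_i\Big|_q\lesssim\Big(q\sum_i\|M_i\|_{op}^2\Big)^{1/2}.
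\]
By symmetrisation, $\ee|\sum_i\xi_i|_q\lesssim\sqrt{qdn}$. Since $kdx\le n$, (\ref{tal}) proves a).

For the vectors $\PP\xi_i$ in Frobenius norm, (\ref{tangent}) gives $\ee\|\PP\xi_i\|_F^2\lesssim kd$ and $b\lesssim kd$. The expected norm of their sum is $O(\sqrt{nkd})$ by orthogonality. So (\ref{tal}) also proves b).

\smallskip\noindent\textbf{c)} For every $x'\ge1$, Bernstein's inequality gives
\begin{equation}\label{scalar}
\pp\Big(\sum_iy_i^2>C(n+kdx')\Big)\le e^{-x'} .
\end{equation}
Take $x'=x$.

\smallskip\noindent\textbf{d)} Let $g_i$ be independent standard Gaussian variables, and define the functions of the design
\[
F=\ee_g\Big\|\sum_ig_iX^i\Big\|_{(k)},\qquad R=\sup_{S\in\mathcal S_k}\Big(\sum_i\langle X^i,S\rangle^2\Big)^{1/2}.
\]
Given the design, the $\varepsilon_i$ are independent and $\sigma$-sub-Gaussian. Talagrand's comparison theorem for sub-Gaussian processes \cite[Section 8.6]{V18} gives, with probability at least $1-e^{-x}/3$,
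\[
n\|N_I\|_{(k)}=\sup_{S\in\mathcal S_k}\sum_i\varepsilon_i\langle X^i,S\rangle\lesssim\sigma(F+\sqrt x\,R).
\]
It suffices to show that $\sqrt x\,R$ and $F$ are $O(\sqrt{n(kd+x)})$, each with probability at least $1-e^{-x}/3$.

By the usual volume argument (see \cite[Lemma 3.1]{CP11}), $\mathcal S_k$ has a Frobenius $1/4$-net of size $e^{Ckd}$. The difference between a point of $\mathcal S_k$ and its nearest net point is a sum of two elements of $\frac14\mathcal S_k$. So $R$ is at most twice the maximum over the net. By (\ref{scalar}) and a union bound, $R^2\lesssim n+kd(kd+x)$ with the required probability. As $kdx\le n$, this gives $xR^2\lesssim n(kd+x)$.

Let $F_i$ be defined as $F$, with the $i$-th summand omitted. Jensen's inequality and the triangle inequality give
\[
0\le F-F_i\le K\sqrt{kd},\qquad\sum_iF_i\ge(n-1)F .
\]
Thus $F/(K\sqrt{kd})$ is self-bounding. A self-bounding variable $Z$ satisfies $\pp(Z>2\ee Z+2u)\le e^{-u}$ for all $u>0$ \cite[Theorem 6.12]{BLM13}. Hence, with the required probability,
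\[
F\lesssim\ee F+x\sqrt{kd}\le\sqrt k\;\ee\Big\|\sum_ig_iX^i\Big\|_{op}+\sqrt{nx}.
\]

It remains to bound the last expectation by $C\sqrt{nd}$. The summands with $|g_i|>n^{1/4}$ contribute at most $K\sqrt d\,\ee|g_1|^5$. Let $\Sigma=\sum_ig_i1\{|g_i|\le n^{1/4}\}X^i$. We use the following result of Brailovskaya and van Handel \cite[Corollary 2.7]{BvH24}. If $\Sigma$ is a sum of independent centred Hermitian $d\times d$ matrices of operator norm at most $b$, and $\Gamma$ is the centred Gaussian matrix with the same covariance, then
\[
\big|\ee\|\Sigma\|_{op}-\ee\|\Gamma\|_{op}\big|\lesssim s_*(\log d)^{1/2}+b^{1/3}s^{2/3}(\log d)^{2/3}+b\log d,
\]
where $s^2=\|\ee\Sigma^2\|_{op}$ and $s_*^2$ is the supremum of $\ee|\psi^*\Sigma\psi'|^2$ over unit vectors $\psi,\psi'$.

In our case $b=Kn^{1/4}\sqrt d$, $s\le K\sqrt{nd}$ and $s_*\le\sqrt n$. Since $n\ge d$, the right side is $O(\sqrt{nd})$. The matrix $\Gamma$ is a multiple, by a factor of at most $\sqrt n$, of a standard Gaussian element of $\hh_d$. Therefore $\ee\|\Gamma\|_{op}\lesssim\sqrt{nd}$, which completes the proof. \qed

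\end{document}
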